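\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\HD}{HD}
\newcommand{\HDhyp}{\HD_{\mathrm{hyp}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\overline{\C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Atoms of conformal measures without a priori bounds]{Poincar\'e series and atoms of conformal measures without \emph{a priori} bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

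\begin{abstract}
We prove that for every unicritical polynomial, a conformal measure of minimal exponent gives no mass to the critical point. It has no atoms at all unless there is a Cremer cycle, and this exception is needed. We also determine, for every exponent, when the Poincar\'e series at the critical point converges. The statements about the critical point were obtained by Rivera-Letelier and Shen for polynomials having \emph{a priori} bounds. Along the way we show that every rational map with large derivatives is backward contracting.
\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be a rational map of degree at least~$2$, with Julia set $J(f)$. A Borel probability measure $\mu$ on $J(f)$ is \emph{conformal of exponent $t>0$} if
$$\mu(f(E))=\int_E|Df|^t\,d\mu$$
whenever $f$ is injective on the Borel set $E$. Such measures exist~\cite{Sul83}. Their least possible exponent is the \emph{hyperbolic dimension} $\HDhyp(f)\in(0,2]$, the supremum of the Hausdorff dimensions of the hyperbolic sets of $f$~\cite{DU91,Prz93}. A conformal measure of minimal exponent is known to have no atoms when $f$ is geometrically finite~\cite{McM00}, and under various conditions of non-uniform hyperbolicity~\cite{GS09,RS14}.

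We are mainly concerned with \emph{unicritical} polynomials, which we write as $f(z)=z^d+v$ with $d\ge2$. Rivera-Letelier and Shen~\cite{RS13} proved that the critical point is not an atom of the conformal measure of minimal exponent, provided the following condition holds.

\begin{definition}\label{d:bounds}
Suppose $0$ is recurrent and not periodic. The polynomial $f$ has \emph{a priori bounds} if, for some $\tau>0$, there are arbitrarily small topological disks $V\ni0$ with this property: whenever $n\ge1$ and $f^n(0)\in V$, the component of $f^{-n}(V)$ containing $0$ is compactly contained in $V$, and is surrounded in $V$ by an annulus of modulus at least $\tau$.
\end{definition}

This condition holds for real polynomials and for at most finitely renormalizable ones without neutral cycles; see~\cite{RS13} for references. It is not available for general infinitely renormalizable polynomials, or in the presence of an irrationally neutral cycle. We remove it, and we also treat the points other than the critical one.

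\begin{theoalph}\label{t:atoms}
Let $f$ be any unicritical polynomial and let $\mu$ be a conformal measure of minimal exponent for $f$. Then the critical point is not an atom of $\mu$, and every atom of $\mu$ is eventually mapped to a Cremer periodic point. In particular, if $f$ has no Cremer cycle, then $\mu$ has no atoms.
\end{theoalph}

Both restrictions in this theorem are necessary. In \S\ref{ss:examples} we exhibit a quadratic polynomial with a purely atomic conformal measure of minimal exponent, and a quartic polynomial for which such a measure has an atom at a critical point.

Atoms are governed by the \emph{Poincar\'e series}
$$\cP(w,t):=\sum_{n=0}^\infty\ \sum_{z\in f^{-n}(w)}|Df^n(z)|^{-t}.$$
If $f$ is unicritical and $0\in J(f)$, then $0$ is an atom of some conformal measure of exponent $t$ exactly when $\cP(0,t)<\infty$. Indeed, conformality determines the mass of each iterated preimage of $0$ from the mass of $0$. Conversely, these masses define a conformal measure when they are summable.

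\begin{theoalph}\label{t:series}
Let $f(z)=z^d+v$ be such that $0\in J(f)$, and let $t>0$. Then $\cP(0,t)$ is finite if and only if
$$t>\HDhyp(f)\qquad\text{and}\qquad\sum_{n=0}^\infty|Df^n(v)|^{-t/d}<\infty.$$
\end{theoalph}

For polynomials having \emph{a priori} bounds this is the content of~\cite{RS13}, and we use that result. What we add is that when $0$ is recurrent, the convergence of either series, for any $t$, forces \emph{a priori} bounds. One of the two steps is valid for all rational maps. A rational map has \emph{large derivatives} if the spherical norm of $Df^n(v)$ tends to infinity for each critical value $v$ in the Julia set. Backward contraction is recalled in \S\ref{ss:bc}.

\begin{theoalph}\label{t:ld}
A rational map $f$ with large derivatives has the following properties.
\begin{enumerate}
\item[1.] It is backward contracting.
\item[2.] Every compact forward invariant subset of $J(f)$ containing no critical point and no parabolic periodic point is hyperbolic.
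\item[3.] It has no Cremer cycles, Siegel disks, or Herman rings.
\end{enumerate}
\end{theoalph}

Rivera-Letelier~\cite[Theorem~A]{Riv07} proved part~1 under the stronger assumption $\sum_n|Df^n(v)|^{-1}<\infty$. Li and Shen~\cite[Theorem~A]{LS10} proved it for at most finitely renormalizable polynomials whose periodic points are all hyperbolic, and the analogue for interval maps is in~\cite{BRSS08}. As far as we know, these are still the only general criteria in the complex setting; compare~\cite[Fact~1.3]{Ji26}. By Theorem~\ref{t:ld}, the conclusions of~\cite{RS14} recalled in Fact~\ref{f:RS14} below hold for every rational map with large derivatives and no parabolic cycles. They include the existence of a super-polynomially mixing absolutely continuous invariant measure.

We do not address the uniqueness of $\mu$ in Theorem~\ref{t:atoms}. We also leave open whether, for a polynomial with several critical points in its Julia set, all of them can be atoms at the minimal exponent.

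\subsection{Strategy and organization}
After the preliminaries of \S\ref{s:prelim}, we prove Theorem~\ref{t:ld} in \S\ref{s:ld}. When a disk is pulled back, the first critical value encountered may lie close to its boundary, where the Koebe theorem says little. This difficulty is usually met with \emph{a priori} bounds, or with Przytycki's shrinking neighborhoods~\cite{Prz98}, which require summability. We instead pass from that critical value to the nearest one obstructing its own inverse branch, and repeat. The chain rule makes the derivatives grow along the resulting chain, and this produces one link with enough Koebe space.

In \S\ref{s:back} we show that if the derivatives at the iterated preimages of the critical point tend to infinity, then so do the derivatives at the critical value (Theorem~\ref{t:back}). The tools are the maximum principle for $Df^n$ and Beurling's projection theorem. Theorem~\ref{t:series} follows.

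In \S\ref{s:atoms} we exclude atoms with an infinite forward orbit and deduce Theorem~\ref{t:atoms}. The argument is a discrete analogue of Sullivan's proof that there are no wandering domains. It uses the formula for the Ruelle operator on Cauchy kernels that underlies~\cite{LSY91,Lev02}.

\section{Preliminaries}\label{s:prelim}
For a disk $B=B(x,\rho)$ we put $\frac12B:=B(x,\rho/2)$. A \emph{pull-back} of a set $V$ by $f^n$ is a connected component of $f^{-n}(V)$. An \emph{inverse branch} of $f^n$ on a disk $B$ is a holomorphic map $g:B\to\CC$ such that $f^n\circ g$ is the identity. Then $g$ is injective, $g(B)$ is a pull-back of $B$, and $f^n$ is locally injective on $g(B)$. Consequently, a lift by $f^n$ of a path $\gamma$ in $B$ that agrees with $g\circ\gamma$ at one time agrees with it at all times.

We use the standard facts of rational dynamics found in~\cite{Mil06}. In particular, the forward orbit of a compact subset of the Fatou set can accumulate on $J(f)$ only at parabolic periodic points.

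\subsection{Backward contraction}\label{ss:bc}
Let $\Crit'$ be the set of critical points of $f$ in $J(f)$. For $c\in\Crit'$ and $\delta>0$, let $\tB(c,\delta)$ be the component of $f^{-1}(B(f(c),\delta))$ containing $c$. Following~\cite{Riv07,RS14}, we call $f$ \emph{backward contracting} if the following holds for every $r>1$ and all sufficiently small $\delta$: each pull-back $W$ of a set $\tB(c,r\delta)$ lying within distance $\delta$ of a critical value satisfies $\diam(W)<\delta$. Since $r$ is arbitrary, the spherical metric may be replaced by any metric comparable to it near the critical values.

The map $f$ is \emph{expanding away from critical points} if, for each open neighborhood $V$ of $\Crit'$, the points of $J(f)$ whose orbits avoid $V$ form a hyperbolic set. We rely on three known results.

\begin{fact}[{\cite[\S1.4 and \S8]{Riv07}}]\label{f:Riv}
A backward contracting rational map has no Siegel disks and no Herman rings.
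\end{fact}

\begin{fact}[{\cite[Main Theorem and Theorem~A]{RS14}}]\label{f:RS14}
Let $f$ be a rational map without neutral cycles that is backward contracting and expanding away from critical points.
\begin{enumerate}
\item[1.] We have $\HDhyp(f)=\HD(J(f))$, and there is exactly one conformal measure of this exponent. It has no atoms, and admits a unique absolutely continuous invariant probability, which is super-polynomially mixing.
\item[2.] For each $\beta>0$ there are $\rho,C>0$ such that for $x\in J(f)$ and $n\ge1$, every pull-back of $B(x,\rho)$ by $f^n$ has diameter at most $Cn^{-\beta}$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Theorem~B]{RS13}}]\label{f:RS13}
If $f(z)=z^d+v$ has \emph{a priori} bounds and $t>\HDhyp(f)$, then $\cP(0,t)<\infty$ if and only if $\sum_n|Df^n(v)|^{-t/d}<\infty$.
\end{fact}

\subsection{Two elementary lemmas}
The first lemma is a form of the Koebe theorem for two overlapping disks. Put $C_0:=4608$.

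\begin{lem}\label{l:koebe}
Let $B=B(x,\rho)$ and $B'=B(x',\rho')$, and let $y\in\overline B$ satisfy $|y-x'|\le\rho'/4$. If $G:B\cup B'\to\C$ is holomorphic and injective, then
$$|DG|\le C_0\max\{1,\rho/\rho'\}\,|DG(x')|\quad\text{on }\ \tfrac12B\cup[x,y]\cup\tfrac12B'.$$
\end{lem}

\begin{proof}
For a map univalent on $B(a,R)$ and $|z-a|=\kappa R<R$, the ratio of the moduli of the derivatives at $z$ and at $a$ is at least $(1-\kappa)/8$. It is at most $12$ if $\kappa\le1/2$. This settles the closure of $\frac12B'$, and hence the points of $[x,y]$ within distance $\rho'/4$ of $y$.

For any other $z\in[x,y]$, let $y'\in[z,y]$ be at distance $\rho'/4$ from $y$. The lower bound on the disk $B(z,|z-y|)\subset B$ gives
$$|DG(z)|\le32(\rho/\rho')|DG(y')|\le384(\rho/\rho')|DG(x')|.$$
Finally, $|DG|\le12|DG(x)|$ on $\frac12B$.
\end{proof}

\begin{lem}\label{l:chain}
Let $\rho_0,\dots,\rho_N$ and $D_0,\dots,D_N$ be positive numbers. Suppose that whenever $i<j$ and $\sum_{i<l<j}\rho_l\le\rho_j/4$, we have
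\begin{equation}\label{e:gain}
D_i\ge32D_j\qquad\text{or}\qquad D_i\rho_i\ge32D_j\rho_j.
\end{equation}
Put $M:=\max_lD_l\rho_l$ and $D:=\min_lD_l$. Then $\sum_l\rho_l\le2M/D$, and every $j$ with $D_j\rho_j\ge M/4$ satisfies $\sum_{l<j}\rho_l\le\rho_j/4$.
\end{lem}

\begin{proof}
The hypothesis passes to blocks of consecutive indices, so we can use induction on $N$. The case $N=0$ is clear.

Let $j\ge1$ satisfy $D_j\rho_j\ge M/4$, and let $i\ge0$ be least such that $\sum_{i<l<j}\rho_l\le\rho_j/4$. Then $i<j$. For $i\le l<j$ the pair $(l,j)$ satisfies~\eqref{e:gain}. The second alternative would give $D_l\rho_l\ge8M$, so $D_l\ge32D_j$. By induction,
$$\sum_{i\le l<j}\rho_l\le\frac{2M}{32D_j}\le\frac{\rho_j}4.$$
The minimality of $i$ now forces $i=0$, which proves the second assertion.

Take the largest $j$ with $D_j\rho_j\ge M/4$. By induction $\sum_{l>j}\rho_l\le M/(2D)$. Therefore $\sum_l\rho_l\le\frac54\rho_j+M/(2D)\le2M/D$.
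\end{proof}

\section{Large derivatives and backward contraction}\label{s:ld}
Throughout this section $f$ is a rational map with large derivatives. Note that $f^n(c)$ is not critical when $c\in\Crit'$ and $n\ge1$.

Fix a point $w\in J(f)$ that is not a parabolic periodic point. Choose a cycle of period at least $3$ that contains neither $w$ nor any point of a critical orbit, and a coordinate in which $\infty$ belongs to this cycle. Disks and derivatives are Euclidean in this coordinate. The critical values are finite, so $|Df^n(f(c))|\to\infty$ for each $c\in\Crit'$. In particular, these numbers have a positive lower bound $\Delta_*$. For $r>0$ put
$$\Delta(r):=\inf\left\{|Df^{n-1}(f(c))|:c\in\Crit',\ n\ge1,\ f^n(c)\in B(w,2r)\right\}\ge\Delta_*.$$

Most of the section is devoted to the following statement.

\begin{prop}\label{p:key}
There is $r_0>0$ such that the following holds for $r\in(0,r_0]$ and $m\ge1$. Let $W$ be a pull-back of $B(w,r/2)$ by $f^m$, and suppose that the pull-back of $B(w,r)$ containing $W$ contains a critical point of $f^m$. Then there are $k\in\{0,\dots,m-1\}$ and $c\in\Crit'$ such that
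$$f^k(W)\subset\tB\bigl(c,4C_0r/\Delta(r)\bigr).$$
\end{prop}

\subsection{Chains of critical values}
Choose $p_0$ so that $|Df^p(f(c))|\ge32C_0$ for $p\ge p_0$ and $c\in\Crit'$. Choose $\eps_0>0$ so that $f^p(c')\notin\tB(c,\eps_0)$ for $c,c'\in\Crit'$ and $1\le p<p_0$. Finally, choose $r_0>0$ so that
\begin{equation}\label{e:r0}
64C_0r_0\le\eps_0\Delta_*,
\end{equation}
and so that the closure of $B(w,3r_0)$ misses the cycle of $\infty$ and the orbits of the critical points in the Fatou set. Inverse branches on disks in $B(w,3r_0)$ then take values in $\C$.

\begin{lem}\label{l:obstruction}
Let $g$ be an inverse branch of $f^n$ on a disk $B\subset B(w,3r_0)$ that extends to no larger concentric disk. Then $g$ extends continuously to $\overline B$, and there are $x'\in\partial B$ and $n'\in\{1,\dots,n\}$ such that $f^{n-n'}(g(x'))\in\Crit'$.
\end{lem}

\begin{proof}
The cluster set of $g$ at a boundary point is connected and finite, so $g$ extends continuously. If $g(\partial B)$ contained no critical point of $f^n$, then $g$ would extend to a larger disk. So some $f^{n-n'}(g(x'))$ is a critical point of $f$. It lies in $J(f)$ by the choice of $r_0$.
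\end{proof}

Let $r$, $m$ and $W$ be as in Proposition~\ref{p:key}. We construct points $c_0,\dots,c_N$ of $\Crit'$ and integers $m\ge n_0>\dots>n_N\ge1$. Once $c_i$ and $n_i$ are chosen, put
$$x_i:=f^{n_i}(c_i)\qquad\text{and}\qquad D_i:=|Df^{n_i-1}(f(c_i))|.$$
Let $g_i$ be the local inverse of $f^{n_i-1}$ sending $x_i$ to $f(c_i)$. Let $\rho_i$ be the largest number in $(0,r]$ such that $g_i$ extends to an inverse branch on $B_i:=B(x_i,\rho_i)$.

\smallskip\noindent\emph{The first link.}
Pick $z\in W$ with $f^m(z)=w$, and let $\hW_n$ be the pull-back of $B(w,r)$ by $f^n$ containing $f^{m-n}(z)$. Let $n_0\in\{1,\dots,m\}$ be least such that $\hW_{n_0}$ contains a critical point of $f$. Put
$$x_{-1}:=w,\quad\rho_{-1}:=r,\quad B_{-1}:=B(w,r),\quad u_{-1}:=f^{m-n_0}(z),$$
and let $h_{-1}$ be the inverse of the conformal map $f^{n_0-1}:\hW_{n_0-1}\to B_{-1}$.

If $u_{-1}$ is critical, put $c_0:=u_{-1}$. Otherwise, the local inverse of $f^{n_0}$ sending $w$ to $u_{-1}$ does not extend to $B_{-1}$, and we apply Lemma~\ref{l:obstruction} to its largest disk of definition centered at $w$. The resulting critical point $c_0$ lies in $\hW_{n'}$, so $n'=n_0$ by minimality. In both cases $x_0\in B_{-1}$, and $[x_0,x_{-1}]$ has a lift by $f^{n_0}$ from $c_0$ to $u_{-1}$.

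\smallskip\noindent\emph{The next links.}
Suppose $c_i$ and $n_i$ are defined. If $\rho_0+\dots+\rho_i\ge r$, put $N:=i$ and stop. Otherwise $\rho_i<r$, and Lemma~\ref{l:obstruction} applied to $g_i$ gives $c_{i+1}\in\Crit'$ and $1\le n_{i+1}<n_i$ with $x_{i+1}\in\partial B_i$. Put
$$u_i:=f^{n_i-n_{i+1}}(c_i)\qquad\text{and}\qquad h_i:=f^{n_i-n_{i+1}}\circ g_i.$$
The map $f^{n_i-1-n_{i+1}}\circ g_i$ provides a lift of $[x_{i+1},x_i]$ by $f^{n_{i+1}}$ from $c_{i+1}$ to $u_i$.

\smallskip
All the points $x_i$ lie in $B(w,2r)$, so $D_i\ge\Delta(r)$. The construction stops because the $n_i$ decrease. For every $i\in\{-1,\dots,N-1\}$ we have obtained:
\begin{itemize}
\item an inverse branch $h_i$ of $f^{n_{i+1}-1}$ on $B_i$ with $h_i(x_i)=f(u_i)$;
\item a lift by $f^{n_{i+1}}$ of the segment $[x_{i+1},x_i]\subset\overline{B_i}$, from $c_{i+1}$ to $u_i$.
\end{itemize}

The proof of the proposition comes after one more lemma.

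\begin{lem}\label{l:transport}
Let $-1\le i<j\le N$ satisfy $\sum_{i<l<j}\rho_l\le\rho_j/4$. Put $\theta:=\max\{1,\rho_i/\rho_j\}$ and $G:=f^{n_{i+1}-n_j}\circ h_i$. Then
$$|DG(x_i)|\le C_0\theta/D_j.$$
Moreover, if $X$ is connected, $u_i\in X$, and $f^{n_{i+1}}(X)\subset\frac12B_i$, then
$$f^{n_{i+1}-n_j}(X)\subset\tB\bigl(c_j,2C_0\theta^2\rho_j/D_j\bigr).$$
\end{lem}

\begin{proof}
Let $\gamma$ be the polygonal path with vertices $x_j,x_{j-1},\dots,x_i$. For $i\le l<j$, apply $f^{n_{l+1}-n_j}$ to the chosen lift of $[x_{l+1},x_l]$. These paths fit together into a lift $\widetilde\gamma$ of $\gamma$ by $f^{n_j}$, from $c_j$ to $f^{n_{i+1}-n_j}(u_i)$. Thus $f\circ\widetilde\gamma$ is a lift of $\gamma$ by $f^{n_j-1}$, from $g_j(x_j)$ to $G(x_i)$. It equals $g_j\circ\gamma$ until $\gamma$ leaves $B_j$, and it equals $G\circ\gamma$ on the part of the last segment lying in $B_i$.

Up to $x_{i+1}$ the path $\gamma$ has length at most $\rho_j/4$. Hence $G$ and $g_j$ agree at a point of the convex set $B_i\cap B_j$, and therefore on all of it. Together they define a right inverse of $f^{n_j-1}$ on $B_i\cup B_j$, which is injective. We still call it $G$. By Lemma~\ref{l:koebe},
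$$|DG|\le C_0\theta/D_j\quad\text{on }\ S:=\tfrac12B_i\cup[x_i,x_{i+1}]\cup\tfrac12B_j.$$
This gives the first assertion.

Each point of $S$ is joined to $x_j$ within $S$ by a path of length less than $2\theta\rho_j$. So $G(S)$ is contained in $B(f(c_j),2C_0\theta^2\rho_j/D_j)$. The set $\widetilde\gamma\cup f^{n_{i+1}-n_j}(X)$ is connected and contains $c_j$, and its image by $f$ lies in $G(\gamma)\cup G(\frac12B_i)\subset G(S)$. The second assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}]
We check the hypothesis of Lemma~\ref{l:chain}. Let $0\le i<j$ satisfy $\sum_{i<l<j}\rho_l\le\rho_j/4$, and put $p:=n_i-n_j\ge1$. In Lemma~\ref{l:transport} we have $G=f^p\circ g_i$ on $B_i$, so
$$|Df^p(f(c_i))|/D_i=|DG(x_i)|\le C_0\theta/D_j.$$
If $p\ge p_0$, this gives $\theta D_i\ge32D_j$, which implies~\eqref{e:gain}.

If $p<p_0$, take $X=\{u_i\}$ in Lemma~\ref{l:transport}. It yields $f^p(c_i)\in\tB(c_j,2C_0\theta^2\rho_j/D_j)$, so $2C_0\theta^2\rho_j/D_j>\eps_0$. By~\eqref{e:r0} this rules out $\theta=1$. Hence $\theta=\rho_i/\rho_j$, and by~\eqref{e:r0} again,
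$$D_j\rho_j<2C_0\rho_i^2/\eps_0\le\Delta_*\rho_i/32\le D_i\rho_i/32.$$
So~\eqref{e:gain} holds in this case too.

Let $j\in\{0,\dots,N\}$ maximize $D_j\rho_j$. Since $\rho_0+\dots+\rho_N\ge r$, Lemma~\ref{l:chain} gives
$$D_j\rho_j\ge r\Delta(r)/2\qquad\text{and}\qquad\sum_{0\le l<j}\rho_l\le\rho_j/4.$$
Apply Lemma~\ref{l:transport} with $i=-1$ and $X=f^{m-n_0}(W)$, so that $\theta=r/\rho_j$. We obtain
$$f^{m-n_j}(W)\subset\tB\bigl(c_j,2C_0r^2/(D_j\rho_j)\bigr)\subset\tB\bigl(c_j,4C_0r/\Delta(r)\bigr).\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{t:ld}}
\begin{proof}[Proof of part~1]
One coordinate as above serves for all $w\in\Crit'$. Let $w=c\in\Crit'$ have local degree $\ell$. If $x=f^n(c')\in B(c,2r)$ with $c'\in\Crit'$ and $n\ge1$, then
$$|Df^n(f(c'))|=|Df(x)|\,|Df^{n-1}(f(c'))|\qquad\text{and}\qquad|Df(x)|=O(r^{\ell-1}).$$
Since $x\ne c$, the least possible $n$ tends to infinity as $r\to0$. Hence
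\begin{equation}\label{e:small}
r/\Delta(r)=o(r^\ell)\quad\text{as }r\to0.
\end{equation}

Fix $R>1$. We claim that for all small $\delta$ the following holds.
\begin{quote}
$(*)$ If $c,c'\in\Crit'$, $m\ge1$, and $W$ is a pull-back of $\tB(c,R\delta)$ by $f^m$ that meets $\tB(c',\delta)$, then $\diam(f(W))\le\delta/R$.
\end{quote}
Let $\eta\in(0,1/2)$ be a small constant depending only on $f$ and $R$. Let $r$ be least such that $\tB(c,R\delta)\subset B(c,\eta r)$, so that $r^\ell=O(\delta)$. Let $\hW$ be the pull-back of $B(c,r)$ by $f^m$ containing $W$. We use induction on $m$, as in~\cite{BRSS08,LS10}.

If $\hW$ contains no critical point of $f^m$, then $f^m$ is conformal on $\hW$ and $c'\notin\hW$. The Koebe theorem gives $\diam(W)=O(\eta)\dist(W,c')$. As $W$ meets $\tB(c',\delta)$, we get $\diam(f(W))=O(\eta)\delta$. This is at most $\delta/R$ if $\eta$ is small enough.

Otherwise, Proposition~\ref{p:key} and~\eqref{e:small} show that for $\delta$ small, independently of $m$ and $W$, there are $k<m$ and $c''\in\Crit'$ with
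$$f^k(W)\subset\tB(c'',\delta/(2R)).$$
If $k=0$, we are done. If $k\ge1$, then $W$ lies in a pull-back of $\tB(c'',R\delta)$ by $f^k$ that meets $\tB(c',\delta)$, and the induction hypothesis applies. This proves $(*)$.

Now let $r>1$ be arbitrary, and let $W$ be a pull-back of $\tB(c,r\delta)$ within distance $\delta$ of a critical value $f(c')$. For small $\delta$ we have $c'\in\Crit'$, because each point of the Fatou set has a neighborhood whose orbit stays away from $\Crit'$. Some component $W'$ of $f^{-1}(W)$ meets $\tB(c',2\delta)$, and $f(W')=W$. Applying $(*)$ with $R=r+2$ and with $2\delta$ in place of $\delta$ gives $\diam(W)<\delta$.
\end{proof}

\begin{proof}[Proof of parts~2 and~3]
Let $A$ be a set as in part~2 and let $w\in A$. Take $r\le r_0$ so small that the sets $\tB(c,4C_0r/\Delta_*)$ miss $A$. Suppose $z\in A$ and $f^m(z)\in B(w,r/2)$. Since the orbit of $z$ stays in $A$, Proposition~\ref{p:key} shows that there is an inverse branch of $f^m$ on $B(w,r)$ sending $f^m(z)$ to $z$.

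These branches omit the cycle of $\infty$, so they form a normal family. Their limits as $m\to\infty$ are constant. Indeed, a non-constant limit would give an open set meeting $J(f)$ that infinitely many iterates map into $B(w,r)$. Thus the spherical norm of $Df^m(z)$ tends to infinity with $m$, uniformly in such $z$. Covering $A$ by finitely many of the disks $B(w,r/2)$ proves part~2.

Part~2 excludes Cremer cycles, and the rest of part~3 follows from part~1 and Fact~\ref{f:Riv}.
\end{proof}

\section{Backward growth implies forward growth}\label{s:back}
In this section $f(z)=z^d+v$ and $0\in J(f)$. So $0$ is not periodic, and the numbers
$$\beta_n:=\min_{\zeta\in f^{-n}(0)}|Df^n(\zeta)|,\qquad n\ge0,$$
are positive. We prove the following result and deduce Theorem~\ref{t:series} from it. Its analogue for exponential growth is known~\cite{GS98}.

\begin{thm}\label{t:back}
If $\beta_n\to\infty$, then $|Df^n(v)|\to\infty$.
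\end{thm}

\subsection{Proof of Theorem~\ref{t:back}}
Assume $\beta_n\to\infty$, and put $\beta_*:=\inf_n\beta_n>0$. For $n\ge1$ define
$$a_n:=\min_{1\le k\le n}|f^k(0)|,\qquad b_n:=\min_{1\le k\le n}\ \min_{\zeta\in f^{-k}(0)}|\zeta|,\qquad s_n:=\frac{\min\{a_n,b_n\}}{20},$$
and put $s_0:=s_1$. These sequences are positive and non-increasing. Moreover $b_n\to0$, because the iterated preimages of $0$ accumulate at $0$.

Let $p_n(z):=Df^n(f(z))$, so that
$$Df^{n+1}(z)=dz^{d-1}p_n(z)\qquad\text{and}\qquad p_n(0)=Df^n(v).$$
For $n\ge1$ the polynomial $p_n$ has no zeros in $B(0,b_n)$. Put
$$m_n:=\min_{|z|\le s_n}|p_n(z)|>0\qquad\text{and}\qquad m_n^*:=\min_{0\le k\le n}m_k.$$
It suffices to prove
\begin{equation}\label{e:ratio}
m_n/m_n^*\to\infty.
\end{equation}
Indeed, \eqref{e:ratio} gives $m_n^*=m_{n-1}^*$ for all large $n$. So $m_n^*$ is eventually a positive constant, and $|Df^n(v)|\ge m_n\to\infty$.

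Fix $n\ge1$, write $s:=s_n$, and define
$$X:=\{z\in\C:|f^k(z)|\ge s\text{ for }0\le k\le n\},\qquad u:=\log\frac{2|Df^{n+1}|}{d\,\beta_*s^{d-1}m_n^*}.$$
The function $u$ is subharmonic on $\C$ and harmonic on a neighborhood of $X$.

\begin{lem}\label{l:minimum}
The following properties hold.
\begin{enumerate}
\item[1.] If $1\le k\le n$ and $|f^k(z)|\le s$, then $|z-\zeta|\le|\zeta|/4$ for some $\zeta\in f^{-k}(0)$. In particular $X$ contains $\{s\le|z|<3b_n/4\}$.
\item[2.] If $0\le k\le n$ and $|f^k(z)|=s$, then $u(z)\ge\log(\beta_k/\beta_*)$.
\item[3.] We have $u\ge0$ on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $1\le k\le n$ and $|f^k(z)|\le s$. The disk $B(0,a_n)$ contains no critical value of $f^k$, so it carries an inverse branch $g$ of $f^k$ sending $f^k(z)$ to $z$. This branch omits the critical point $0$. With $\zeta:=g(0)$, the Koebe theorems give $a_n|Dg(0)|\le4|\zeta|$. Since $s\le a_n/20$, they also give
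$$|z-\zeta|\le|\zeta|/4\qquad\text{and}\qquad|Df^k(z)|\ge\beta_k/2.$$
This proves part~1. The last inequality also holds for $k=0$.

If $|f^k(z)|=s$, then since $s\le s_{n-k}$,
$$|Df^{n+1}(z)|=|Df^k(z)|\cdot ds^{d-1}\cdot|p_{n-k}(f^k(z))|\ge\tfrac12\beta_k\,ds^{d-1}m_n^*.$$
This proves part~2. It follows that $u\ge0$ on $\partial X$. As $u$ tends to $+\infty$ at infinity, part~3 follows from the minimum principle.
\end{proof}

Suppose~\eqref{e:ratio} fails. Then there is $K$ such that $m_n\le Km_n^*$ for all $n$ in an infinite set, and we consider only such $n$. Passing to a subsequence, we are in one of the following two cases.

\smallskip\noindent\emph{Case 1: $b_n/s_n$ is bounded.}
Let $k_n$ be the least $k\ge1$ such that $f^{-k}(0)$ meets $B(0,12b_n)$. Since $b_n\to0$, we have $k_n\to\infty$, and therefore
$$\Lambda_n:=\inf_{k\ge k_n}\log(\beta_k/\beta_*)\to\infty.$$
Consider the annulus $A:=\{s<|z|<9b_n\}$. By parts~1 and~2 of Lemma~\ref{l:minimum},
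\begin{equation}\label{e:boundary}
u(z)\ge\Lambda_n\quad\text{whenever $z\in A$ and $|f^k(z)|=s$ for some $k\le n$.}
\end{equation}
Define $\phi:=\min\{u,\Lambda_n\}$ on $A\cap X$, and $\phi:=\Lambda_n$ on $A\setminus X$. By~\eqref{e:boundary} the function $\phi$ is continuous, and it is harmonic wherever it is less than its upper bound $\Lambda_n$. So $\phi$ is superharmonic on $A$. It is non-negative by part~3 of Lemma~\ref{l:minimum}.

Take $k\le n$ and $\zeta\in f^{-k}(0)$ with $|\zeta|=b_n$. Let $z_0$ be the image of the point $s$ by the inverse branch of $f^k$ on $B(0,a_n)$ sending $0$ to $\zeta$. As in the proof of Lemma~\ref{l:minimum}, $|z_0-\zeta|\le b_n/4$. So $z_0\in A$, and $u(z_0)\ge\Lambda_n$ by~\eqref{e:boundary}.

By the maximum principle, the component of $\{u>\Lambda_n-1\}$ containing $z_0$ is unbounded. It therefore contains a path from a point $z_1$ with $|z_1|=3b_n$ to the boundary of $B(z_1,b_n)\subset A$. On this path $\phi\ge\Lambda_n-1$. Beurling's projection theorem~\cite[Chapter~3]{Ahl73} gives an absolute constant $\omega_0>0$ such that
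$$\phi\ge\omega_0(\Lambda_n-1)\quad\text{on }B(z_1,b_n/2).$$
Since $b_n/s$ is bounded and at least $20$, the harmonic measure of this disk in $A$, seen from the circle $|z|=2s$, is bounded below. So there is $\omega>0$, independent of $n$, with $\phi\ge\omega(\Lambda_n-1)$ on that circle.

The circle lies in $X$, so $u\ge\phi$ on it. Hence
$$|p_n(z)|\ge2^{-d}\beta_*\,m_n^*\,e^{\omega(\Lambda_n-1)}\quad\text{for }|z|=2s.$$
As $p_n$ has no zeros in $B(0,b_n)$, the same bound holds for $|z|\le2s$. For large $n$ this contradicts $m_n\le Km_n^*$.

\smallskip\noindent\emph{Case 2: $b_n/s_n\to\infty$.}
Now $a_n=20s_n$ for large $n$. The function $q_n(y):=m_n^*/p_n(s_ny)$ is holomorphic on $B(0,b_n/s_n)$, and its maximum modulus on the closed unit disk lies in $[1/K,1]$. By parts~1 and~3 of Lemma~\ref{l:minimum},
$$|q_n(y)|\le2\beta_*^{-1}|y|^{d-1}\quad\text{for }1\le|y|<3b_n/(4s_n).$$
So a subsequence converges locally uniformly on $\C$ to a nonzero polynomial of degree at most $d-1$. Each $q_n$ is a function of $y^d$, so the limit is a nonzero constant.

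Consequently, for large $n$ in this subsequence we have $6a_n<b_n$ and
$$|Df^n/Df^n(v)-1|<1\quad\text{on }B:=B(v,(6a_n)^d)=f(B(0,6a_n)).$$
As $B$ is convex, $f^n$ is injective on $B$. Choose $j\in\{1,\dots,n\}$ with $|f^j(0)|=a_n$. Then $f^{j-1}$ is injective on $B$, and it omits $0$ there because $6a_n<b_n$. The Koebe one-quarter theorem gives $|Df^{j-1}(v)|(6a_n)^d\le4a_n$. Since $2^{-d}\le1/4$, the growth theorem gives
$$|f^j(z)-f^j(0)|\le\frac{1/4}{(3/4)^2}\cdot4a_n<2a_n\quad\text{for }|z|<3a_n.$$
Thus $f^j$ maps $B(0,3a_n)$ into itself, contradicting $0\in J(f)$.

\smallskip
This proves~\eqref{e:ratio} and Theorem~\ref{t:back}.\qed

\subsection{Proof of Theorem~\ref{t:series}}
Put $h:=\HDhyp(f)$. We may assume that one of $\cP(0,t)$ and $\sum_n|Df^n(v)|^{-t/d}$ is finite. Then $f$ has large derivatives. For the second series this is clear, and for the first it follows from Theorem~\ref{t:back}, since $\sum_n\beta_n^{-t}\le\cP(0,t)$. As $0\in J(f)$, there are no parabolic cycles. By Theorem~\ref{t:ld}, the hypotheses of Fact~\ref{f:RS14} hold.

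If $\cP(0,t)<\infty$, there is a conformal measure of exponent $t$ with an atom at $0$. So $t\ge h$, and $t\ne h$ by part~1 of Fact~\ref{f:RS14}. It remains to show that for $t>h$ the two series converge or diverge together.

Suppose $0$ is recurrent. By backward contraction, for small $\delta$ every pull-back of $\tB(0,2\delta)$ by $f^n$, $n\ge1$, that contains $0$ is contained in $\tB(0,\delta)$. These two sets are concentric round disks whose radii have ratio $2^{1/d}$. So $f$ has \emph{a priori} bounds, and Fact~\ref{f:RS13} applies.

Suppose $0$ is not recurrent. Then the closure of the orbit of $v$ is hyperbolic by part~2 of Theorem~\ref{t:ld}, so $\sum_n|Df^n(v)|^{-t/d}$ is finite. Also, all the inverse branches of all the iterates are defined on a fixed disk around $0$. The Koebe theorem and a conformal measure of exponent $h$ then show that $\sum_{\zeta\in f^{-n}(0)}|Df^n(\zeta)|^{-h}$ is bounded by a constant $C$ independent of $n$. By part~2 of Fact~\ref{f:RS14} and the Koebe theorem, $\beta_n$ grows faster than every power of $n$. Therefore
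$$\cP(0,t)\le C\sum_{n=0}^\infty\beta_n^{-(t-h)}<\infty.$$
This completes the proof.\qed

\section{Atoms away from the critical point}\label{s:atoms}
\subsection{Wandering atoms}
Theorem~\ref{t:atoms} is deduced from Theorem~\ref{t:series} and the following proposition.

\begin{prop}\label{p:wandering}
Let $f(z)=z^d+v$ be such that $0\in J(f)$, and let $\mu$ be a conformal measure of exponent $t\le2$. Then every atom of $\mu$ is eventually periodic or eventually mapped to $0$.
\end{prop}

\begin{proof}
Suppose $w$ is an atom of neither kind, and let $\cG$ be its grand orbit. All the points $f^n(w)$ are atoms, whereas the points $f^k(0)$ with $k\ge1$ have mass zero. So $0\notin\cG$, and hence $v\notin\cG$. For $y\in\cG$ with $f^k(y)=f^n(w)$, put
$$\nu(y):=n-k\qquad\text{and}\qquad\xi(y):=Df^n(w)/Df^k(y).$$
These are well defined because $w$ is not eventually periodic. They satisfy $\nu(f(y))=\nu(y)+1$ and $\xi(f(y))=Df(y)\xi(y)$.

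Since $\mu(\{y\})=|\xi(y)|^t\mu(\{w\})$ and $t\le2$, the sum $\sum_{\cG}|\xi|^2$ is finite. If $f(x)=y$, then $|\xi(y)|^2/|v-y|=d^2|x|^{d-2}|\xi(x)|^2$. Therefore
$$H(\lambda):=\sum_{y\in\cG}\frac{\lambda^{-\nu(y)}\xi(y)^2}{v-y}$$
converges absolutely, and defines a continuous function on the circle $|\lambda|=1$. For such $\lambda$, and for $z$ in the basin of infinity $\Omega$, put
$$S_\lambda(z):=\sum_{y\in\cG}\frac{\lambda^{-\nu(y)}\xi(y)^2}{z-y}.$$

For $y\ne v$ we have the identity
$$\sum_{x\in f^{-1}(y)}\frac1{Df(x)^2(z-x)}=\frac1{Df(z)}\left(\frac1{f(z)-y}-\frac1{v-y}\right).$$
Indeed, the right side equals $z/\bigl(d(y-v)(f(z)-y)\bigr)$, and the left side is its partial fraction expansion. Summing over $y$ gives
$$S_\lambda(z)=\frac{\lambda}{Df(z)}\bigl(S_\lambda(f(z))-H(\lambda)\bigr).$$
On $\Omega$ the derivatives $Df^k$ grow super-exponentially, locally uniformly, and $S_\lambda$ vanishes at infinity. Iterating, we get
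$$S_\lambda(z)=-H(\lambda)\sum_{k=1}^\infty\frac{\lambda^k}{Df^k(z)}.$$
Let $\psi$ be holomorphic on a neighborhood of the filled Julia set $K$, which is connected. Integrating $\psi S_\lambda$ along an equipotential close to $K$ yields
\begin{equation}\label{e:factor}
\sum_{y\in\cG}\lambda^{-\nu(y)}\xi(y)^2\psi(y)=H(\lambda)\,\Phi_\psi(\lambda)\quad\text{for }|\lambda|=1,
\end{equation}
where $\Phi_\psi$ is an entire function.

Fix $n\ge0$ and put $y_0:=f^n(w)\in\partial\Omega$. Since $\Omega$ is connected, for each small $r$ there is an arc $\gamma_r\subset\Omega\cap B(y_0,r)$ of diameter at least $r/2$. Let $\chi_r$ map $\CC\setminus\gamma_r$ conformally onto the unit disk, with $\chi_r(\infty)=0$. The Schwarz lemma gives $|\chi_r(z)|\le r/|z-y_0|$ for $|z-y_0|>r$. The capacity of $\gamma_r$ is at least $r/8$. So the growth theorem, applied to $1/(\chi_r^{-1}-a)$ with $a\in\gamma_r$, gives $|\chi_r(y_0)|\ge1/10$.

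The functions $\psi_r:=\chi_r/\chi_r(y_0)$ are thus holomorphic near $K$, bounded by $10$, and equal to $1$ at $y_0$. They tend to $0$ pointwise on $K\setminus\{y_0\}$ as $r\to0$. By~\eqref{e:factor} and dominated convergence,
$$H(\lambda)\,\Phi_{\psi_r}(\lambda)\to\lambda^{-n}\xi(y_0)^2\quad\text{uniformly on }|\lambda|=1.$$
So $H$ has no zeros, and $\lambda^{-n}/H(\lambda)$ is a uniform limit of entire functions on the circle. Hence the Fourier coefficients of $1/H$ of index less than $n$ vanish. As $n$ is arbitrary, $1/H=0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:atoms}]
If $0\notin J(f)$, then $f$ is geometrically finite and $\mu$ has no atoms by~\cite[Theorem~1.2]{McM00}.

Suppose $0\in J(f)$. Theorem~\ref{t:series} gives $\cP(0,\HDhyp(f))=\infty$, so $0$ is not an atom. By conformality, no iterated preimage of $0$ is an atom either. Since $\HDhyp(f)\le2$, Proposition~\ref{p:wandering} shows that every atom is eventually mapped to a cycle in $J(f)$. This cycle has positive mass, so its multiplier has modulus $1$. As $f$ has no parabolic cycles, it is a Cremer cycle.
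\end{proof}

\subsection{Two examples}\label{ss:examples}
We end by showing that Theorem~\ref{t:atoms} is sharp.

\begin{prop}\label{p:examples}
Let $\eps>0$ be small. For $\theta$ in a residual subset of $\mathbb R/\mathbb Z$, the polynomials
$$P_\theta(z):=z(e^{2\pi i\theta}+z)\qquad\text{and}\qquad Q_\theta(z):=z(e^{2\pi i\theta}+z)(1-\eps z)^2$$
have purely atomic conformal measures of minimal exponent. For $P_\theta$ the measure has an atom at the Cremer point $0$, and for $Q_\theta$ it has an atom at the critical point $1/\eps$.
\end{prop}

The proof uses two outside results. The first is a direct consequence of Shishikura's~\cite[Theorem~2]{Shi98}. Let $F_\theta$ be a continuous family of polynomials of fixed degree, fixing $0$ with multiplier $e^{2\pi i\theta}$. Suppose that for rational $\theta$ the immediate parabolic basin of $0$ contains only one critical point. Then for each $\eta>0$, the inequality $\HDhyp(F_\theta)>2-\eta$ holds on an open dense set of $\theta$.

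The second is the Mother Hedgehog Theorem in the preprint~\cite{DL22} of Dudko and Lyubich, and is used only for $P_\theta$. For irrational $\theta$, there is a compact set containing $0$ and the critical point that $P_\theta$ maps homeomorphically onto itself.

\begin{proof}
We first recall a classical area argument. Let $F$ be a polynomial, and let $a\in J(F)$ lie outside the closure of the forward orbits of the critical values. Then $\cP(a,2)<\infty$. Indeed, all inverse branches are defined on a disk $B$ centered at $a$. Take a disk $U\subset\frac12B$ in the basin of infinity, so small that the sets $F^{-n}(U)$ are pairwise disjoint. Their union is bounded, and by the Koebe theorem its area is comparable to $\cP(a,2)$.

For $\eps$ small and all $\theta$, the map $Q_\theta$ has a quadratic-like restriction close to $P_\theta$, with range $B(0,10)$. This restriction has a neutral fixed point, so the orbit of its critical point stays in $B(0,10)$. The critical point $1/\eps$ is mapped to $0$. The third critical point is asymptotic to $1/(2\eps)$ as $\eps\to0$, and its image is asymptotic to $1/(16\eps^2)$. The orbit of this image escapes without entering $B(0,3/\eps)$.

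So Shishikura's result applies to both families. Together with Cremer's theorem~\cite[\S11]{Mil06}, it gives a residual set of $\theta$ for which both maps have a Cremer point at $0$ and hyperbolic dimension $2$. Fix such a $\theta$.

For $Q_\theta$, the critical point $a:=1/\eps$ lies in the Julia set, and outside the closure of the orbits of the critical values. Hence
$$\sum_{n\ge0}\ \sum_{\zeta\in Q_\theta^{-n}(a)}|DQ_\theta^n(\zeta)|^{-2}\,\delta_\zeta$$
is a finite measure. After normalization it is conformal of exponent $2$.

For $P_\theta$, let $a:=-e^{2\pi i\theta}$ be the other preimage of $0$. The map is injective on the Mother Hedgehog, so $a$ lies outside that set, and hence outside the closure of the critical orbit. Therefore
$$\delta_0+\sum_{n\ge0}\ \sum_{\zeta\in P_\theta^{-n}(a)}|DP_\theta^{n+1}(\zeta)|^{-2}\,\delta_\zeta$$
is a finite measure. Since $|DP_\theta(0)|=1$, after normalization it is conformal of exponent $2$.
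\end{proof}

\begin{thebibliography}{BRSS08}

\bibitem[Ahl73]{Ahl73} L.~V. Ahlfors, \emph{Conformal invariants}, McGraw-Hill, 1973.

\bibitem[BRSS08]{BRSS08} H.~Bruin, J.~Rivera-Letelier, W.~Shen and S.~van Strien, \emph{Large derivatives, backward contraction and invariant densities for interval maps}, Invent. Math. 172 (2008), 509--533.

\bibitem[DU91]{DU91} M.~Denker and M.~Urba\'nski, \emph{On Sullivan's conformal measures for rational maps of the Riemann sphere}, Nonlinearity 4 (1991), 365--384.

\bibitem[DL22]{DL22} D.~Dudko and M.~Lyubich, \emph{Uniform a priori bounds for neutral renormalization}, arXiv:2210.09280.

\bibitem[GS98]{GS98} J.~Graczyk and S.~Smirnov, \emph{Collet, Eckmann and H\"older}, Invent. Math. 133 (1998), 69--96.

\bibitem[GS09]{GS09} J.~Graczyk and S.~Smirnov, \emph{Non-uniform hyperbolicity in complex dynamics}, Invent. Math. 175 (2009), 335--415.

\bibitem[Ji26]{Ji26} H.~Ji, \emph{Absolute winning properties of exceptional sets for rational maps}, arXiv:2610.27796.

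\bibitem[Lev02]{Lev02} G.~Levin, \emph{On an analytic approach to the Fatou conjecture}, Fund. Math. 171 (2002), 177--196.

\bibitem[LSY91]{LSY91} G.~Levin, M.~Sodin and P.~Yuditski, \emph{A Ruelle operator for a real Julia set}, Comm. Math. Phys. 141 (1991), 119--132.

\bibitem[LS10]{LS10} H.~Li and W.~Shen, \emph{On non-uniform hyperbolicity assumptions in one-dimensional dynamics}, Sci. China Math. 53 (2010), 1663--1677.

\bibitem[McM00]{McM00} C.~T. McMullen, \emph{Hausdorff dimension and conformal dynamics II: geometrically finite rational maps}, Comment. Math. Helv. 75 (2000), 535--593.

\bibitem[Mil06]{Mil06} J.~Milnor, \emph{Dynamics in one complex variable}, third edition, Princeton University Press, 2006.

\bibitem[Prz93]{Prz93} F.~Przytycki, \emph{Lyapunov characteristic exponents are nonnegative}, Proc. Amer. Math. Soc. 119 (1993), 309--317.

\bibitem[Prz98]{Prz98} F.~Przytycki, \emph{Iterations of holomorphic Collet--Eckmann maps: conformal and invariant measures}, Trans. Amer. Math. Soc. 350 (1998), 717--742.

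\bibitem[Riv07]{Riv07} J.~Rivera-Letelier, \emph{A connecting lemma for rational maps satisfying a no-growth condition}, Ergodic Theory Dynam. Systems 27 (2007), 595--636; arXiv:math/0602390.

\bibitem[RS13]{RS13} J.~Rivera-Letelier and W.~Shen, \emph{On Poincar\'e series of unicritical polynomials at the critical point}, Commun. Math. Stat. 1 (2013), 1--17; arXiv:1210.8285.

\bibitem[RS14]{RS14} J.~Rivera-Letelier and W.~Shen, \emph{Statistical properties of one-dimensional maps under weak hyperbolicity assumptions}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 1027--1083; numbering as in arXiv:1004.0230.

\bibitem[Shi98]{Shi98} M.~Shishikura, \emph{The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets}, Ann. of Math. 147 (1998), 225--267.

\bibitem[Sul83]{Sul83} D.~Sullivan, \emph{Conformal dynamical systems}, in Geometric dynamics, Lecture Notes in Math. 1007, Springer, 1983, 725--752.

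\end{thebibliography}

\end{document}
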